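\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Line bundles on toric orbifolds]{On exceptional collections of line bundles on toric orbifolds of dimension two or Picard number two}
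\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth projective toric Deligne--Mumford stack of Picard number two need not have a full exceptional collection of line bundles, in any dimension $\ge 2$. In our examples the length of exceptional collections of line bundles stays bounded while the rank of the Grothendieck group grows. For an arbitrary orbifold surface we bound this length in terms of the Picard number, the number of orbifold points and the Gorenstein index. We prove that toric orbifold surfaces with only points of types $A_1$ and $A_2$ always have full exceptional collections of line bundles, while one point of type $A_3$ can prevent this. We also determine all Gorenstein toric orbifold surfaces of Picard number two which have such a collection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is exceptional collections of line bundles on smooth projective toric Deligne--Mumford stacks, which we call \emph{toric stacks} for short. Yujiro Kawamata \cite{Ka} proved that every toric stack has a full exceptional collection of coherent sheaves. If one insists on line bundles, two questions arise.
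\begin{itemize}
\item Which toric stacks have a full exceptional collection of line bundles?
\item When there is none, how long can an exceptional collection of line bundles be?
\end{itemize}

A conjecture going back to Alastair King \cite{Ki} predicted a full and strong exceptional collection of line bundles on every smooth projective toric variety. Lutz Hille and Markus Perling \cite{HP1} disproved it for a surface. On surfaces, however, only strongness can fail: every smooth projective rational surface has a full exceptional collection of line bundles, see \cite{HP2}. For toric varieties of Picard number two the conjecture holds, by a theorem of Laura Costa and Rosa Maria Mir\'o-Roig \cite{CM}.

Lev Borisov and Zheng Hua \cite{BH} extended the problem to stacks. They constructed full strong exceptional collections of line bundles on toric Fano stacks whose dimension or Picard number is at most two. Akira Ishii and Kazushi Ueda \cite{IU} treated two-dimensional toric stacks with nef anticanonical class. A torus-equivariant form of the first question was raised by Borisov and Dmitri Orlov in \cite{BO}.

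Toric varieties with no full exceptional collection of line bundles at all were found by Alexander Efimov \cite{Ef}. They have Picard number three, and the explicit ones have dimension at least $419$. This leaves the case where the dimension or the Picard number equals two. Here a full collection exists for all varieties and for all Fano stacks, and as far as we know the question for general stacks has remained open. We answer it in the negative.

Denote by $\ell(X)$ the supremum of the lengths of exceptional collections of line bundles on~$X$. If one of these collections is full then $\ell(X)=\rank K_0(X)$.

\begin{theorem}[Theorem \ref{theorem_example}]
Let $n\ge 2$ and $k\ge 1$. Let $X_{n,k}$ be the toric stack of Picard number two obtained by blowing up a torus-fixed point of $\P^n$ with weights $(1,\ldots,1,k)$. Then
$$\rank K_0(X_{n,k})=2n+k-1,\qquad \ell(X_{n,k})=\min(2n+k-1,\ 2n+2).$$
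The stack $X_{n,k}$ has a full exceptional collection of line bundles if and only if $k\le 3$.
\end{theorem}

Neither the dimension nor the Picard number can be lowered, because toric stacks of dimension one or Picard number one are Fano. The ratio $\ell/\rank K_0$ tends to zero as $k$ grows. For comparison, it is at least $3/4$ for toric stacks of Picard number three with nef anticanonical class, and so for Efimov's examples \cite{Ef}.

In dimension two the boundedness of $\ell$ is an instance of a general fact, which needs neither a torus action nor rationality. By an \emph{orbifold surface} we mean the canonical smooth stack of a projective surface with quotient singularities.

\begin{theorem}[Theorem \ref{theorem_bound}]
Let $X$ be an orbifold surface of Picard number $\rho$ with $s$ orbifold points, each of Gorenstein index at most $r$. Then
$$\ell(X)\le (4r^2)^s\,(\rho+s+2)^{2^s}.$$
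\end{theorem}

The orders of the stabilizers do not enter this bound, whereas the rank of $K_0$ grows with them. Hence, for fixed Picard number and index, only finitely many types of singularities can occur on toric orbifold surfaces with a full exceptional collection of line bundles (Corollary~\ref{cor_finite}).

For Gorenstein toric surfaces we find exactly where the failure begins.

\begin{theorem}[Theorems \ref{theorem_A2} and \ref{theorem_classification}]
Let $X$ be a Gorenstein toric orbifold surface.
\begin{enumerate}
\item If all orbifold points of $X$ have type $A_1$ or $A_2$, then $X$ has a full exceptional collection of line bundles.
\item Suppose that $X$ has Picard number at most two. Then $X$ has a full exceptional collection of line bundles if and only if $\rank K_0(X)\ge 2|G_x|$ for the stabilizer $G_x$ of every point $x$.
\end{enumerate}
\end{theorem}

The first statement is sharp, since the only orbifold point of $X_{2,4}$ has type $A_3$. We do not classify all toric orbifold surfaces with a full exceptional collection of line bundles. Already in Picard number three the inequality in the second statement is not sufficient.

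\medskip
The text is arranged as follows. Section 2 fixes notation and states the known results which we use.

In Section 3 we extend the augmentations of Hille and Perling \cite{HP2} to weighted blow-ups. An ordinary augmentation doubles one member of a collection. For a weighted blow-up several different members have to be doubled, so the construction yields a full collection only if the original one is long enough. In Section 4 we show that for weighted blow-ups of $\P^n$ no other construction does better. As in \cite{Ef}, the upper bound comes from a study of line bundles without cohomology.

Sections 5 and 6 contain two general obstructions on surfaces. The first says that every character of the stabilizer of a point of type $A$ must occur at least twice in a full collection. The second is the bound on $\ell(X)$. To prove it we show that the local terms of the Riemann--Roch formula are piecewise quadratic, and use the Erd\H{o}s--Szekeres theorem to find a subcollection which stays within one piece. That subcollection is short by a rank argument, of the kind used for two-distance sets in \cite{LRS}.

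Section 7 treats Gorenstein toric surfaces. Section 8 gives examples showing the limits of our results.

\section{Orbifolds and exceptional collections}

We work over $\C$. An \emph{orbifold} is a smooth connected proper Deligne--Mumford stack $X$ of dimension $n\ge 2$ with projective coarse space, such that only finitely many points $x$ have a non-trivial stabilizer $G_x$. These are the \emph{orbifold points}. The group $G_x$ acts freely on $T_x^*X\setminus\{0\}$, and we regard it as a subgroup of $\mathrm{GL}(T_x^*X)$. The \emph{(Gorenstein) index} of $x$ is the order of the group $\det(G_x)$. An orbifold is \emph{Gorenstein} if all its points have index~$1$. A point of a surface has \emph{type $A_{k-1}$} if $G_x$ is the group $\mu_k$ acting with weights $(1,-1)$.

For a line bundle $L$ we denote by $\psi_x(L)$ the character by which $G_x$ acts on the fiber of $L$ at $x$. We call $L$ \emph{acyclic} if $H^i(X,L)=0$ for all $i$, including $i=0$.

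A collection $(L_1,\ldots,L_N)$ of line bundles is \emph{exceptional} if $R\Gamma(X,\O_X)=\C$ and $L_i\otimes L_j^{-1}$ is acyclic for all $i<j$. It is \emph{full} if it generates the bounded derived category $\D^b(X)$ of coherent sheaves. Equivalently, the only object $F\in\D^b(X)$ with $\RHom(L_i,F)=0$ for all $i$ is zero. The matrix $(\chi(L_i,L_j))$ of an exceptional collection is unitriangular. Therefore
\begin{equation}
\label{eq_trivial}
N\le \rank K_0(X),
\end{equation}
with equality for full collections.

A toric stack is given by a projective simplicial fan in a lattice, with a non-zero lattice vector chosen on each ray \cite{BCS}. Toric orbifold surfaces correspond to complete fans in $\Z^2$ with primitive vectors. Such a surface has $\rho+2$ torus-fixed points, where $\rho$ is its Picard number, and all its orbifold points are among them. For any toric stack one has
\begin{equation}
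\label{eq_rank}
\rank K_0(X)=\sum_x |G_x|,
\end{equation}
where $x$ runs over the torus-fixed points, see \cite{BHo} or \cite[Section 3]{Ef}. Here $|G_x|$ is the absolute value of the determinant of the vectors spanning the corresponding cone.

We need the following special case of the results of Borisov and Hua.

\begin{theorem}[See \cite{BH}]
\label{theorem_BH}
Any toric stack of Picard number one has a full exceptional collection of line bundles.
\end{theorem}

Let $G\subset \mathrm{GL}_2(\C)$ be a finite group acting freely on $\C^2\setminus\{0\}$. For a character $\psi\colon G\to\C^*$ put
$$f_G(\psi)=\frac1{|G|}\sum_{g\in G,\ g\ne 1}\frac{\psi(g)}{\det(1-g)}.$$
For orbifold surfaces, Kawasaki's Riemann--Roch formula takes the following form.

\begin{theorem}[See \cite{Kaw}]
\label{theorem_RR}
Let $X$ be an orbifold surface. There is a constant $c_X$ such that for any line bundle $L$ on $X$ one has
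$$\chi(L)=c_X+\frac{L\cdot(L-K_X)}2+\sum_x f_{G_x}(\psi_x(L)),$$
where $x$ runs over the orbifold points.
\end{theorem}

\section{Weighted blow-ups and augmentations}

Let $X$ be an orbifold of dimension $n$ and $p\in X$ be a point with trivial stabilizer. Choose an affine neighborhood $U$ of $p$ and an \'etale map $(u_1,\ldots,u_n)\colon U\to\A^n$ such that $p$ is the only preimage of the origin. Fix $k\ge 1$ and put
$$w=(w_1,\ldots,w_n)=(1,\ldots,1,k),\qquad e=w_1+\ldots+w_n-1=n+k-2.$$
The \emph{blow-up of $p$ with weights $w$} is a morphism $\pi\colon X'\to X$ which is an isomorphism away from $p$. Over $U$ it is given by $\pi^{-1}(U)=[W/\mathbb G_m]$, where
$$W=\{(q,t,y)\in U\times\A^1\times(\A^n\setminus\{0\})\mid u_i(q)=t^{w_i}y_i\ \text{ for all } i\},$$
the coordinate $t$ has weight $-1$, and $y_i$ has weight $w_i$.

The exceptional divisor $E=\{t=0\}$ is the weighted projective stack $\P(1,\ldots,1,k)$. The coordinate $y_i$ is a section of $\O(-w_iE)$ over $\pi^{-1}(U)$, and $K_{X'}=\pi^*K_X+eE$. For $k\ge 2$ the orbifold $X'$ has exactly one new orbifold point, with stabilizer $\mu_k$. If $n=2$, this point has type $A_{k-1}$.

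When $X$ is toric and $p$ is torus-fixed, we always take toric coordinates $u_i$. Then $X'$ is toric. If the cone of $p$ is spanned by $v_1,\ldots,v_n$, the fan of $X'$ is obtained by subdividing this cone with the vector $v_1+\ldots+v_{n-1}+kv_n$. By \eqref{eq_rank}, in this case
\begin{equation}
\label{eq_rankblowup}
\rank K_0(X')=\rank K_0(X)+e.
\end{equation}

For $d>0$ let $I_d\subset\O_X$ be the ideal cosupported at $p$ which is generated by the monomials $u^b$ of weight $w\cdot b\ge d$. In particular, $I_1$ is the ideal of $p$. For $d\le 0$ put $I_d=\O_X$. The next lemma is part of the known description of derived categories of weighted blow-ups, due to Kawamata \cite{Ka} and Gabriel Kerr \cite{Ke}. We include the short proof.

\begin{lemma}
\label{lemma_blowup}
\begin{enumerate}
\item For all $d\ge -e$ one has $R\pi_*\O(-dE)=I_d$.
\item Suppose $F\in\D^b(X')$ satisfies $R\pi_*F=0$ and $\RHom(\O_E(dE),F)=0$ for $1\le d\le e$. Then $F=0$.
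\end{enumerate}
\end{lemma}
\begin{proof}
(1) By flat base change we may assume that $U=\A^n$, so that $W=\A^1\times(\A^n\setminus\{0\})$. The cohomology of $\O(-dE)$ on $\pi^{-1}(U)$ is the part of weight $d$ in $H^*(W,\O_W)$. The only higher cohomology group of $\O_W$ is $H^{n-1}$. It is spanned by the monomials $t^ay^b$ with $a\ge 0$ and all $b_i<0$, which have weight at most $-e-1$. The part of weight $d$ in $H^0(W,\O_W)=\C[t,y]$ is spanned by the monomials $t^{w\cdot b-d}y^b=t^{-d}u^b$ with all $b_i\ge 0$ and $w\cdot b\ge d$. This proves the statement.

(2) The object $R\pi_*R\mathcal{H}om(\O_E(dE),F)$ is supported at $p$. For $1\le d\le e$ it has no hypercohomology, hence it is zero. The sequences
\begin{equation}
\label{eq_E}
0\to\O((d-1)E)\to\O(dE)\to\O_E(dE)\to 0
\end{equation}
now give $R\pi_*F(-dE)=0$ for $0\le d\le e$.

The Koszul complex of $y_1,\ldots,y_n$ is exact on $\pi^{-1}(U)$. Its extreme terms are $\O((e+1)E)$ and $\O$, and its other terms are sums of bundles $\O(dE)$ with $1\le d\le e$. Hence the vanishing for $e+1$ consecutive values of $d$ propagates in both directions, and $R\pi_*F(-dE)|_U=0$ for all $d\in\Z$. This means that the pull-back of $F$ to $W$ has no hypercohomology. Since $W$ is quasi-affine, this pull-back is zero. Away from $E$ the object $F$ vanishes because $R\pi_*F=0$.
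\end{proof}

We write $L(dE)$ for $\pi^*L\otimes\O(dE)$.

\begin{definition}
Let $(L_1,\ldots,L_N)$ be a collection of line bundles on $X$ and let $m=\min(N,e)$. Its \emph{weighted augmentation} is the following collection of length $N+m$ on $X'$:
\begin{multline*}
\bigl(L_1(-E),\ L_1,\ \ L_2(-2E),\ L_2(-E),\ \ \ldots,\ \ L_m(-mE),\ L_m(-(m-1)E),\\
L_{m+1}(-mE),\ \ldots,\ L_N(-mE)\bigr).
\end{multline*}
\end{definition}

For $n=2$ and $k=1$ this is one of the augmentations of \cite{HP2}.

\begin{proposition}
\label{prop_augm}
The weighted augmentation of an exceptional collection $(L_1,\ldots,L_N)$ is exceptional. If $(L_1,\ldots,L_N)$ is full and $e\le N$, then the weighted augmentation is also full.
\end{proposition}
\begin{proof}
Let $L_i(-aE)$ and $L_j(-bE)$ be members of the augmentation, where the first precedes or equals the second. Then $b-a\le m\le e$, and Lemma~\ref{lemma_blowup}(1) gives
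$$\RHom(L_j(-bE),L_i(-aE))=R\Gamma(X,L_i\otimes L_j^{-1}\otimes I_{a-b}).$$
If the two members coincide, this is $R\Gamma(X,\O_X)=\C$. If $i<j$, then $a\le b$, so $I_{a-b}=\O_X$ and we get zero. If $i=j$ and the members differ, then $a-b=1$. In this case we get $R\Gamma(X,I_1)$, which vanishes because $R\Gamma(X,\O_X)\to R\Gamma(X,\O_p)$ is an isomorphism.

Now suppose that the original collection is full and $m=e$. Twist the augmentation by $\O(eE)$, and let $F$ be right orthogonal to the twisted collection. The bundles $\pi^*L_i$ are trivial on $E$. Hence the first $e$ pairs of the collection, together with \eqref{eq_E}, show that $\RHom(\O_E(dE),F)=0$ for $1\le d\le e$. For each $i$ the twisted collection contains a bundle $L_i(dE)$ with $0\le d\le e$. Using \eqref{eq_E} again, we get $\RHom(\pi^*L_i,F)=0$ for all $i$. Thus $R\pi_*F=0$, and $F=0$ by Lemma~\ref{lemma_blowup}(2).
\end{proof}

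\section{Counterexamples of Picard number two}

Let $X_{n,k}$ be the blow-up of a torus-fixed point of $\P^n$ with weights $(1,\ldots,1,k)$. For instance, the fan of $X_{2,k}$ is spanned by the vectors
$$(1,0),\quad (1,k),\quad (0,1),\quad (-1,-1).$$
Let $H$ be the pull-back of the hyperplane class. Then $\Pic X_{n,k}=\Z H\oplus\Z E$, and the canonical class is $K=-(n+1)H+eE$.

\begin{lemma}
\label{lemma_acyclic}
Suppose $k\ge 2$, and let $D=aH+bE$ be a class such that $\O(D)$ is acyclic. Then $-n\le a\le -1$, or $D=-E$, or $D=K+E$.
\end{lemma}
\begin{proof}
Suppose $a\ge 0$. Since $D$ is not effective, we have $b=-d$ with $d>0$. By Lemma~\ref{lemma_blowup}(1), the sheaf $I_d(a)$ on $\P^n$ has no cohomology. Hence the restriction map
$$H^0(\P^n,\O(a))\to\C[u_1,\ldots,u_n]/I_d$$
is bijective. In other words, the monomials in $u_1,\ldots,u_n$ of degree $\le a$ are exactly the monomials of weight $<d$. Applying this to $u_n^a$ and $u_1^{a+1}$, we get
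$$ka<d\le a+1.$$
As $k\ge 2$, it follows that $a=0$ and $d=1$. Thus $D=-E$.

Suppose $a\le -n-1$. The bundle $\O(K-D)$ is acyclic by Serre duality, and the coefficient of $H$ in $K-D$ is non-negative. By the above, $K-D=-E$.
\end{proof}

\begin{theorem}
\label{theorem_example}
For all $n\ge 2$ and $k\ge 1$ one has
$$\rank K_0(X_{n,k})=2n+k-1,\qquad \ell(X_{n,k})=\min(2n+k-1,\ 2n+2).$$
The stack $X_{n,k}$ has a full exceptional collection of line bundles if and only if $k\le 3$.
\end{theorem}
\begin{proof}
The rank is $n+1+e=2n+k-1$ by \eqref{eq_rankblowup}. Apply Proposition~\ref{prop_augm} to Beilinson's collection $(\O,\O(1),\ldots,\O(n))$ on $\P^n$. We obtain an exceptional collection of length
$$n+1+\min(e,n+1)=\min(2n+k-1,\ 2n+2),$$
which is full for $k\le 3$. In view of \eqref{eq_trivial}, it remains to prove that $\ell(X_{n,k})\le 2n+2$ for $k\ge 4$.

Let $(\O(D_1),\ldots,\O(D_N))$ be exceptional. Call the coefficient of $H$ in $D_i$ the \emph{level} of $D_i$. By Lemma~\ref{lemma_acyclic}, the levels do not decrease along the collection, and any two of them differ by at most $n+1$. If $i<j$ and $D_i,D_j$ have the same level, then $D_j=D_i+E$. The classes $D_i$ are distinct, so each level contains at most two of them.

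If at most $n+1$ levels occur, we get $N\le 2n+2$. Otherwise exactly $n+2$ levels occur. Then any $D_i$ of the lowest level and any $D_j$ of the highest level satisfy $D_i-D_j=K+E$. Hence each of these two levels contains only one class, and $N\le 1+2n+1$.
\end{proof}

\section{Characters at points of type $A$}

For surfaces, the non-existence statement in Theorem~\ref{theorem_example} has a local explanation.

\begin{proposition}
\label{prop_twice}
Let $X$ be an orbifold surface with a full exceptional collection of line bundles $(L_1,\ldots,L_N)$. Let $x\in X$ be a point of type $A_{k-1}$, where $k\ge 2$. Then each character of $G_x$ occurs at least twice among $\psi_x(L_1),\ldots,\psi_x(L_N)$. In particular, $N\ge 2k$.
\end{proposition}
\begin{proof}
Let $\psi$ be a character of $G_x$ and $P=\O_x\otimes\psi$ be the corresponding simple sheaf supported at $x$. By the Koszul resolution, $\Ext^i(P,P)=(\Lambda^iT_xX)^{G_x}$. These spaces have dimensions $1,0,1$ for $i=0,1,2$, so $\chi(P,P)=2$.

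Let $M=(\chi(L_i,L_j))$ be the Gram matrix, and let $v$ be the column with entries $v_i=\chi(L_i,P)$. Then $v_i=1$ if $\psi_x(L_i)=\psi$, and $v_i=0$ otherwise. Write $[P]=\sum c_j[L_j]$ in $K_0(X)$. We have $Mc=v$, and therefore
$$2=\chi(P,P)=v^{T}c=v^{T}M^{-1}v.$$
The matrix $M^{-1}$ is unitriangular. So the right-hand side equals $0$ if $\psi$ does not occur, and equals $1$ if $\psi$ occurs once. Both cases are impossible.
\end{proof}

Consequently, the length restriction in Proposition~\ref{prop_augm} cannot be avoided on toric surfaces.

\begin{corollary}
\label{cor_blowup}
Let $X$ be a toric orbifold surface with a full exceptional collection of line bundles. Let $X'$ be the blow-up with weights $(1,k)$ of a torus-fixed point with trivial stabilizer. Then $X'$ has a full exceptional collection of line bundles if and only if $k\le\rank K_0(X)$.
\end{corollary}
\begin{proof}
Here $e=k$, so the condition is sufficient by Proposition~\ref{prop_augm}. It holds trivially for $k=1$. If $k\ge 2$ and $X'$ has a full exceptional collection of line bundles, then \eqref{eq_rankblowup} and Proposition~\ref{prop_twice} give $\rank K_0(X)+k\ge 2k$.
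\end{proof}

\section{A bound for the length on orbifold surfaces}

In this section the surface is not assumed to be toric and the collection is not assumed to be full. We first describe the local terms of the Riemann--Roch formula.

\begin{lemma}
\label{lemma_quadratic}
Let $G\subset\mathrm{GL}_2(\C)$ be a finite group acting freely on $\C^2\setminus\{0\}$, and let $r=|\det(G)|$. Let $\widehat G$ be the group of characters $G\to\C^*$. Then there exist a partition of $\widehat G$ into at most $4r^2$ classes, a function $\tau\colon\widehat G\to\Z$, and polynomials $q_+,q_-$ of degree $\le 2$ with the following property. For any $\psi,\psi'$ in the same class,
$$f_G(\psi/\psi')=
\begin{cases}
q_+(\tau(\psi)-\tau(\psi')) & \text{if } \tau(\psi)\ge\tau(\psi'),\\
q_-(\tau(\psi)-\tau(\psi')) & \text{if } \tau(\psi)\le\tau(\psi').
\end{cases}$$
\end{lemma}
\begin{proof}
Put $G_0=G\cap\mathrm{SL}_2(\C)$. This is a normal subgroup of index $r$ containing $[G,G]$.

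First suppose that $G$ is not abelian. We claim that $[G,G]$ has index at most $4$ in $G_0$. If $G_0$ is not cyclic, it is a binary dihedral, tetrahedral, octahedral or icosahedral group, and its own abelianization has order at most $4$. If $|G_0|\le 2$, there is nothing to prove. If $G_0$ is cyclic of order $\ge 3$, then $G$ permutes the two eigenlines of $G_0$. As $G$ is not abelian, some element interchanges them. Conjugation by this element inverts $G_0$, so $[G,G]$ contains all squares in $G_0$. The claim follows, and it gives $|\widehat G|\le 4r$. We take the classes to be single characters, and put $\tau=0$ and $q_\pm=f_G(1)$.

Now suppose that $G$ is abelian, of order $k$. It acts diagonally by two characters $\alpha$ and $\beta$. Both are faithful because the action is free. In particular $G$ is cyclic, and each character is uniquely written as $\alpha^d$ with $0\le d<k$. Put $k_0=|G_0|=k/r$. Divide the characters $\alpha^d$ into at most $r^2$ classes according to the values of $\lfloor d/k_0\rfloor$ and $d\bmod r$, and define $\tau(\alpha^d)=\lfloor d/r\rfloor$. For $\psi,\psi'$ in one class we have
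$$\psi/\psi'=\alpha^{rt},\quad\text{where}\quad t=\tau(\psi)-\tau(\psi')\quad\text{and}\quad |t|\le T:=\lfloor k_0/r\rfloor.$$
Put $\Phi(t)=f_G(\alpha^{rt})$. It suffices to show that $\Phi$ agrees with a polynomial of degree $\le 2$ on each of the sets $\{0,\ldots,T\}$ and $\{-T,\ldots,0\}$.

Since $(\alpha\beta)^r=1$, we have the following identity of functions on $G$:
$$2-\alpha^r-\alpha^{-r}=(1-\alpha^r)(1-\beta^r)=(1-\alpha)(1-\beta)\sum_{a,b=0}^{r-1}\alpha^a\beta^b.$$
Therefore
\begin{equation}
\label{eq_second}
2\Phi(t)-\Phi(t+1)-\Phi(t-1)=\sum_{a,b=0}^{r-1}\ \frac1k\sum_{g\ne 1}(\alpha^{rt+a}\beta^b)(g).
\end{equation}
The restriction of $\alpha^{rt+a}\beta^b$ to $G_0$ equals that of $\alpha^{rt+a-b}$. If $0<|t|<T$, then
$$0<|rt+a-b|<rT\le k_0,$$
so this restriction is non-trivial. A non-trivial character sums to $-1$ over $G\setminus\{1\}$. Hence the right-hand side of \eqref{eq_second} equals $-r^2/k$ for $0<|t|<T$. Thus $\Phi$ has constant second difference at the interior points of each of the two sets, as required.
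\end{proof}

We will use the Erd\H{o}s--Szekeres theorem \cite{ES} in the following form: a sequence of more than $M^2$ real numbers contains a weakly monotone subsequence with more than $M$ terms.

\begin{theorem}
\label{theorem_bound}
Let $X$ be an orbifold surface of Picard number $\rho$ with $s$ orbifold points, each of index at most $r$. Then
$$\ell(X)\le (4r^2)^s\,(\rho+s+2)^{2^s}.$$
\end{theorem}
\begin{proof}
Put $M=\rho+s+2$. Assume that there is an exceptional collection of more than $(4r^2)^sM^{2^s}$ line bundles. For each orbifold point $x$ choose a partition of $\widehat G_x$, a function $\tau_x$ and polynomials $q_{x,\pm}$ as in Lemma~\ref{lemma_quadratic}.

By the pigeonhole principle, we can pass to a subcollection of more than $M^{2^s}$ bundles whose characters at each point $x$ lie in a single class. Next we apply the Erd\H{o}s--Szekeres theorem once for each orbifold point. We obtain a subcollection $(L_1,\ldots,L_m)$ with $m>M$ such that for each $x$ the sequence
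$$t_{x,i}=\tau_x(\psi_x(L_i)),\qquad i=1,\ldots,m,$$
is weakly monotone. Put $q_x=q_{x,+}$ if this sequence is non-increasing, and $q_x=q_{x,-}$ otherwise.

Let $N^1(X)_\Q$ be the space of divisors modulo numerical equivalence. On the space $N^1(X)_\Q\oplus\Q^s$, which has dimension $\rho+s$, consider the polynomial of degree $\le 2$
$$Q(D,(t_x))=c_X+\frac{D\cdot(D-K_X)}2+\sum_x q_x(t_x)$$
and the points $z_i=([L_i],(t_{x,i}))$. By Theorem~\ref{theorem_RR} and Lemma~\ref{lemma_quadratic},
$$Q(z_i-z_j)=\chi(L_i\otimes L_j^{-1})\qquad\text{for all } i\le j.$$
The right-hand side is $0$ for $i<j$ and $1$ for $i=j$. So the $m\times m$ matrix $(Q(z_i-z_j))$ is unitriangular and has rank $m$.

On the other hand, $Q(z-z_j)-Q(z)$ is an affine function of $z$ because $\deg Q\le 2$. Hence all the functions $z\mapsto Q(z-z_j)$ lie in the span of $Q$ and the affine functions. This span has dimension at most $\rho+s+2=M$. Thus $m\le M$, a contradiction.
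\end{proof}

\begin{remark}
The proof uses only Euler characteristics. So the same bound holds for collections of line bundles with $\chi(L_i,L_i)=1$ and $\chi(L_j,L_i)=0$ for $i<j$.
\end{remark}

\begin{corollary}
\label{cor_finite}
Let $X$ be a toric orbifold surface of Picard number $\rho$ whose points have index at most $r$. If $X$ has a full exceptional collection of line bundles, then
$$\sum_x|G_x|\le (4r^2)^{\rho+2}\,(2\rho+4)^{2^{\rho+2}},$$
where $x$ runs over the torus-fixed points. In particular, for given $\rho$ and $r$ only finitely many types of singularities occur on the coarse spaces of such surfaces.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{theorem_bound} with \eqref{eq_rank} and the inequality $s\le\rho+2$.
\end{proof}

\section{Gorenstein toric surfaces}

Here we construct full collections by induction on the Picard number. The induction step rests on the following elementary description of extremal contractions.

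\begin{lemma}
\label{lemma_mmp}
Let $X$ be a Gorenstein toric orbifold surface. Then at least one of the following holds:
\begin{enumerate}
\item $X$ has Picard number one;
\item the fan of $X$ has four rays, two of which are opposite;
\item for some $k\ge 1$, $X$ is the blow-up with weights $(1,k)$ of a Gorenstein toric orbifold surface at a torus-fixed point with trivial stabilizer.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $-K_X$ is effective and non-zero, so the coarse space of $X$ has a $K$-negative extremal ray. Its contraction is a toric morphism, see \cite[Chapter 15]{CLS}. If the target is a point or a curve, we are in case (1) or (2) respectively.

Otherwise an invariant curve $E$ with $E^2<0$ and $K_X\cdot E<0$ is contracted. Let $v_0$ be the primitive vector of its ray, and let $v_1,v_2$ be the primitive vectors of the two adjacent rays. Put $k=|\det(v_0,v_1)|$ and $l=|\det(v_0,v_2)|$; we may assume that $k\ge l$. Since $X$ is Gorenstein, for each $i=1,2$ there is an integral linear function equal to $1$ on $v_0$ and $v_i$. Hence in suitable coordinates
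$$v_0=(0,1),\qquad v_1=(k,1),\qquad v_2=(-l,1+lc)$$
for some $c\in\Z$. The relation
$$lv_1+kv_2-(k+l+klc)v_0=0$$
shows that the intersection numbers of $E$ with the invariant divisors of $v_1,v_2,v_0$ are $l$, $k$ and $-(k+l+klc)$, up to a common positive factor. The other invariant divisors do not meet $E$. So the inequalities $K_X\cdot E<0$ and $E^2<0$ read
$$c<0,\qquad k+l+klc>0.$$
They force $c=-1$ and $l=1$. Then $v_2=(-1,0)$, the vectors $v_1,v_2$ form a basis of $\Z^2$, and $v_0=v_1+kv_2$. This is case (3).
\end{proof}

\begin{lemma}
\label{lemma_base}
In cases (1) and (2) of Lemma~\ref{lemma_mmp}, the surface $X$ has a full exceptional collection of line bundles.
\end{lemma}
\begin{proof}
Case (1) is Theorem~\ref{theorem_BH}. In case (2) the fan is spanned by vectors $(k,a)$, $(-l,b)$, $(0,1)$, $(0,-1)$ with $k,l>0$. Thus $X$ is the quotient of $(\A^2\setminus\{0\})\times(\A^2\setminus\{0\})$ by the group
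$$\{(\lambda_1,\lambda_2,\nu_1,\nu_2)\in\mathbb G_m^4\mid \lambda_1^k=\lambda_2^l,\ \ \nu_2=\lambda_1^a\lambda_2^b\nu_1\}.$$
Projection to the first factor presents $X$ as the projectivization of a sum of two line bundles on the stack
$$C=[(\A^2\setminus\{0\})/\{\lambda_1^k=\lambda_2^l\}].$$
This is a one-dimensional toric stack of Picard number one. By Theorem~\ref{theorem_BH}, it has a full exceptional collection of line bundles. Orlov's projective bundle formula \cite{Or}, whose proof applies equally over a stack, gives a semiorthogonal decomposition $\D^b(X)=\langle\D^b(C),\D^b(C)\otimes\O(1)\rangle$. The statement follows.
\end{proof}

\begin{theorem}
\label{theorem_A2}
Let $X$ be a toric orbifold surface all of whose orbifold points have type $A_1$ or $A_2$. Then $X$ has a full exceptional collection of line bundles.
\end{theorem}
\begin{proof}
We use induction on the Picard number. By Lemmas~\ref{lemma_mmp} and~\ref{lemma_base}, we may assume that $X$ is the blow-up of a toric orbifold surface $Y$ with weights $(1,k)$. The hypothesis on $X$ gives $k\le 3$. Each orbifold point of $Y$ is also an orbifold point of $X$, so the induction hypothesis applies to $Y$. Since $Y$ has at least three torus-fixed points, $\rank K_0(Y)\ge 3\ge k$. Now apply Corollary~\ref{cor_blowup}.
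\end{proof}

\begin{theorem}
\label{theorem_classification}
Let $X$ be a Gorenstein toric orbifold surface of Picard number at most two. The following are equivalent:
\begin{enumerate}
\item $X$ has no full exceptional collection of line bundles;
\item $\rank K_0(X)<2|G_x|$ for some point $x\in X$;
\item $X$ is the blow-up with weights $(1,k)$ of a torus-fixed point with trivial stabilizer on a surface $Y$, where $Y$ and $k$ are as in Table~\ref{table_no}.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\caption{Weighted blow-ups with no full exceptional collection of line bundles}
\label{table_no}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$Y$ & $k$ & $\rank K_0(X)$\\
\hline
$\P^2$ & $k\ge 4$ & $k+3$\\
\hline
$\P(1,1,2)$ & $k\ge 5$ & $k+4$\\
\hline
$\P(1,2,3)$ & $k\ge 7$ & $k+6$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
The last column of the table is given by \eqref{eq_rank} and \eqref{eq_rankblowup}. Its entries are less than $2k$, so (3) implies (2).

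Suppose (2) holds. Since $\rank K_0(X)\ge 3$, the point $x$ is an orbifold point. Its stabilizer is a cyclic subgroup of $\mathrm{SL}_2(\C)$, so $x$ has type $A$. Hence (1) follows from Proposition~\ref{prop_twice}.

Suppose (1) holds. By Lemmas~\ref{lemma_mmp} and~\ref{lemma_base}, $X$ is the blow-up with weights $(1,k)$ of a Gorenstein toric orbifold surface $Y$ of Picard number one. By Theorem~\ref{theorem_BH} and Corollary~\ref{cor_blowup}, we have $k>\rank K_0(Y)$.

The surface $Y$ has a torus-fixed point with trivial stabilizer. Hence its fan is spanned by $(1,0),(0,1),(-a,-b)$ with coprime $1\le a\le b$, that is, $Y=\P(1,a,b)$. The Gorenstein condition says that $a$ and $b$ divide $1+a+b$. In particular $b$ divides $a+1$. If $a=b$, then $a=b=1$. Otherwise $b=a+1$, and then $a$ divides $2$. So $(a,b)$ is $(1,1)$, $(1,2)$ or $(2,3)$, and $\rank K_0(Y)=1+a+b$ is $3$, $4$ or $6$ respectively. This proves (3).
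\end{proof}

\section{Some remarks about the bounds}

We finish with three examples. The first shows that the criterion of Theorem~\ref{theorem_classification} does not extend to higher Picard number.

\begin{example}
Let $X$ be the blow-up of two torus-fixed points of $\P^2$, both with weights $(1,k)$. It is Gorenstein of Picard number three, and $\rank K_0(X)=2k+3>2|G_x|$ for all~$x$. By Theorem~\ref{theorem_bound}, $\ell(X)$ is bounded independently of $k$. So for large $k$ there is no full exceptional collection of line bundles on $X$.
\end{example}

\begin{example}
The bound in Theorem~\ref{theorem_bound} has to depend on the index. Indeed, for $k\ge 2$ the surface $\P(1,1,k)$ has $\rho=s=1$. By Theorem~\ref{theorem_BH} it carries a full exceptional collection of $k+2$ line bundles.
\end{example}

\begin{example}
The bound in Corollary~\ref{cor_finite} has to grow at least exponentially with $\rho$, even for $r=1$. Put $Y_1=\P^2$. Let $Y_{\rho+1}$ be the blow-up of $Y_\rho$ with weights $(1,\rank K_0(Y_\rho))$ at a torus-fixed point with trivial stabilizer. Such a point exists at every step, because each exceptional curve contains one when it is created. By Corollary~\ref{cor_blowup} and \eqref{eq_rankblowup}, the Gorenstein toric surface $Y_\rho$ of Picard number $\rho$ has a full exceptional collection of $3\cdot 2^{\rho-1}$ line bundles. We do not know whether the doubly exponential bound of Corollary~\ref{cor_finite} can be replaced by an exponential one.
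\end{example}

\end{document}
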